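\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\m}{\mathsf{m}}
\newcommand{\Geo}{\mathsf{Geo}}
\newcommand{\restr}{\mathsf{restr}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Pp}{\mathcal{P}_p(M)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transport maps and non-branching outside a null set]
{Transport maps and non-branching outside a null set:
a short proof of Kell's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

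\begin{abstract}
We give a short proof of a theorem of Kell (\emph{Adv.\ Math.}\ 2017): a
space with a qualitatively non-degenerate measure is essentially
non-branching if and only if optimal transport from an absolutely continuous
measure is always unique, given by a map, and absolutely continuous at
intermediate times. The proof rests on two observations. The volume estimate
of Cavalletti--Huesmann holds without any assumption on branching, because
ties between finitely many targets disappear under a generic perturbation.
And essential non-branching becomes ordinary non-branching once a null set of
endpoints is deleted. The construction of absolutely continuous
interpolations, which is the main part of the earlier proofs, is then not
needed. Kell's measure rigidity theorem follows in a few more lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Monge's problem leads to the question of when an optimal coupling lives on
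the graph of a map. For an absolutely continuous first marginal, Brenier
\cite{Bre91} and McCann \cite{McC01} settled this in Euclidean space and on
Riemannian manifolds by differentiating a Kantorovich potential.

On metric measure spaces Gigli \cite{Gig12} replaced differentiation by a
count of volume. If mass could leave a compact set $A$ in two different ways,
then after a short time both images would be large and both would lie close
to $A$. They would have to overlap, which is impossible when geodesics do not
branch. Cavalletti--Huesmann \cite{CH15} showed that the count requires no
curvature bound. It is enough that the set $A_{t,y}$ of $t$-midpoints between
$A$ and a point $y$ satisfies, locally uniformly,
\[
\m(A_{t,y})\ge f(t)\m(A),\qquad f>0,\qquad\limsup_{t\to0}f(t)>\tfrac12 .
\]
Such a measure $\m$ is called \emph{qualitatively non-degenerate}
(Definition \ref{def:qnd}). In another direction, Rajala--Sturm \cite{RS14}
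introduced \emph{essentially non-branching} spaces, in which branching is
excluded only for transports between absolutely continuous measures. Under
curvature assumptions, transport maps on such spaces were obtained in
\cite{RS14,GRS16,CM17}. Kell combined the two directions in the following
result.

\begin{thm*}[Kell \cite{Kel17}; see Proposition \ref{prop:converse} and
Theorem \ref{thm:main}]
Let $p\in(1,\infty)$, let $(M,d)$ be a complete separable geodesic space, and
let $\m$ be a qualitatively non-degenerate measure which is finite on bounded
sets. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $(M,d,\m)$ is $p$-essentially non-branching.
\item Any $\mu_0,\mu_1\in\Pp$ with $\mu_0\ll\m$ are joined by exactly one
$p$-optimal dynamical coupling $\sigma$. Moreover, $(e_0,e_1)_*\sigma$ is
induced by a map, and $(e_t)_*\sigma\ll\m$ for all $t\in[0,1)$.
\end{enumerate}
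\end{thm*}

The difficulty in (i)$\Rightarrow$(ii) is that the hypotheses concern
different objects. Non-degeneracy is a statement about sets, and essential
non-branching is a statement about measures. The existing arguments turn the
first into a statement about measures. Kell builds absolutely continuous
interpolations with a maximality property from the
Glicksberg--K\"onig--Seever decomposition and Zorn's lemma
\cite[Theorem 4.10]{Kel17}. He separates them by disintegrating and
recombining dynamical couplings \cite[Theorem 2.11]{Kel17}, and he runs the
volume count twice, for finite and then for general targets
\cite[Lemma 5.4, Theorem 5.8]{Kel17}. For $p=2$ and under the measure
contraction property, Cavalletti--Mondino \cite{CM17} also pass through these
two stages, after constructing interpolations of bounded density by the
method of Rajala \cite{Raj12}. Later papers such as \cite{MPR22,HL26} quote
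the theorem from \cite{Kel17}, and we know of no other proof in this
generality.

We go the opposite way and work with sets throughout. Two facts make this
possible:
\begin{itemize}[label=--]
\item The estimate $\m(A_{t,y})\ge f(t)\m(A)$ passes from a point $y$ to a
Kantorovich potential \emph{with no assumption on branching}
(Proposition \ref{prop:volume}). This removes the first of the two stages.
\item In a proper, essentially non-branching space, the geodesics of a closed
cyclically monotone set \emph{do not branch at all} if their endpoints avoid
a suitable null set (Proposition \ref{prop:nullset}). This removes both the
construction of interpolating measures and their recombination.
\end{itemize}
By the first fact, geodesics can be steered around the null set given by the
second. A single volume count (Proposition \ref{prop:target}) then proves the
theorem.

That count, and the approximation of a potential by finitely many targets,
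are taken from Cavalletti--Huesmann \cite{CH15}; finite approximation was
used earlier by Figalli--Juillet \cite{FJ08}. Exchanging geodesics at a
crossing point to contradict essential non-branching is an idea of
\cite{RS14}, which we apply to two geodesics instead of two measures. The
null set comes from the compact case of a dichotomy due to Kellerer
\cite{Klr84} and Beiglb\"ock--Goldstern--Maresch--Schachermayer
\cite{BGMS09}. This case is one application of the Hahn--Banach theorem, and
we prove it in Lemma \ref{lem:dichotomy}. What is new here, to our knowledge,
are the two facts above and the way they are combined. From the theory of
optimal transport we quote only the textbook statements (F1)--(F3) below.

The last section derives the second main result of \cite{Kel17}, which
extends a theorem of Cavalletti--Mondino \cite{CM16}.

\begin{thm*}[Measure rigidity \cite{Kel17}; see Theorem \ref{thm:rigidity}]
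Two non-zero measures on $(M,d)$ which are both qualitatively non-degenerate
and $p$-essentially non-branching have the same null sets.
\end{thm*}

\section{Preliminaries}

We fix $p\in(1,\infty)$, a complete separable geodesic space $(M,d)$, and a
Borel measure $\m$ which is finite on bounded sets. We take $\m\ne0$, since
otherwise (i) and (ii) are vacuous. The measure is identified with its
completion, and the words \emph{null} and \emph{almost every} refer to it. It
is inner regular by compact sets and outer regular by open sets.

We fix $o\in M$ and write $B_R$ for the open ball of radius $R$ around $o$.
The closed $\delta$-neighborhood of a set $A$ is $U_\delta(A)$. For compact
$A$ we have
\begin{equation}\label{eq:nbhd}
\lim_{\delta\to0}\m(U_\delta(A)\setminus A)=0.
\end{equation}

\subsection*{A dichotomy for null sets}

The next lemma is the compact case of \cite[Proposition 2.1]{BGMS09}, which
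is deduced there from Kellerer's duality theorem \cite{Klr84}.

\begin{lem}\label{lem:dichotomy}
Let $F$ be a compact metric space and let $a_1,\dots,a_k:F\to M$ be
continuous. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item there is a null set $N$ with $F=\bigcup_i a_i^{-1}(N)$;
\item there is a probability measure $P$ on $F$ with $(a_i)_*P\ll\m$ for all
$i$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $F\neq\varnothing$. Let $K=\bigcup_ia_i(F)$ and let $C_+(K)$ be
the set of non-negative continuous functions on $K$. For $g\in C_+(K)$ put
$Sg=\sum_ig\circ a_i\in C(F)$.

Suppose that for every $n$ there is $g_n\in C_+(K)$ with $Sg_n>1$ on $F$ and
$\int_Kg_n\,d\m<2^{-n}$. Then $N=\{\sum_ng_n=\infty\}$ is null. It satisfies
(a), because $\sum_nSg_n=\infty$ everywhere on $F$.

Otherwise there is $\epsilon>0$ for which the convex sets
\[
V=\Big\{Sg\,\Big|\,g\in C_+(K),\ \int_Kg\,d\m<\epsilon\Big\},
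\qquad W=\{h\in C(F)\,|\,h>1\}
\]
are disjoint. As $W$ is open, the theorems of Hahn--Banach and Riesz give a
signed measure $P\ne0$ on $F$ with $\int v\,dP\le\int h\,dP$ for all $v\in V$
and $h\in W$. Since $0\in V$ and $W$ is stable under adding non-negative
functions, $P$ is non-negative. Normalize it to have mass one. Letting
$h\downarrow1$ gives $\int v\,dP\le1$ for $v\in V$. By scaling,
$\epsilon\int Sg\,dP\le\int_Kg\,d\m$ for all $g\in C_+(K)$. Hence
$\epsilon\,(a_i)_*P\le\m$ for all $i$.
\end{proof}

\subsection*{Geodesics and optimal couplings}

Let $\Geo$ be the space of \emph{geodesics}, that is, of curves
$\gamma:[0,1]\to M$ with $d(\gamma_s,\gamma_t)=|s-t|\,d(\gamma_0,\gamma_1)$,
with the uniform distance. Put $e_t(\gamma)=\gamma_t$ and
$(\restr_{0,s}\gamma)_t=\gamma_{st}$. For $\Gamma\subset M\times M$ let
$\hat\Gamma=(e_0,e_1)^{-1}(\Gamma)$. If $M$ is proper, then closed bounded
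subsets of $\Geo$ are compact by Arzel\`a--Ascoli, so $\Geo$ is
$\sigma$-compact.

For $t\in(0,1)$, a point $z$ is a \emph{$t$-midpoint} of $(x,y)$ if
$d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$. In that case any geodesic from
$x$ to $z$, run on $[0,t]$, followed by any geodesic from $z$ to $y$, run on
$[t,1]$, is a geodesic. By the triangle inequality and strict convexity of
$r\mapsto r^p$, all $x,y,z\in M$ satisfy
\begin{equation}\label{eq:convex}
d(x,y)^p\le t^{1-p}d(x,z)^p+(1-t)^{1-p}d(z,y)^p,
\end{equation}
with equality exactly when $z$ is a $t$-midpoint of $(x,y)$.

Let $\Pp$ be the set of probability measures with finite $p$-th moment. A
coupling $\pi$ of $\mu_0,\mu_1\in\Pp$ is \emph{$p$-optimal} if it minimizes
$\int d^p\,d\pi$, and the minimum is denoted by $W_p(\mu_0,\mu_1)^p$. A
coupling is \emph{induced by a map} if it equals $(\mathrm{id},T)_*\mu_0$ for
a Borel map $T$. A \emph{$p$-optimal dynamical coupling} is a probability
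measure $\sigma$ on $\Geo$ for which $(e_0,e_1)_*\sigma$ is $p$-optimal. A
set $\Gamma\subset M\times M$ is \emph{$c_p$-cyclically monotone} if
\[
\sum_{i=0}^nd(x_i,y_i)^p\le\sum_{i=0}^nd(x_i,y_{i+1})^p,\qquad y_{n+1}=y_0,
\]
for all $(x_0,y_0),\dots,(x_n,y_n)\in\Gamma$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item $W_p$ is a metric on $\Pp$ \cite[Chapter 6]{Vil09}.
\item A coupling of two measures in $\Pp$ is $p$-optimal if and only if its
support is $c_p$-cyclically monotone \cite[Theorem 5.10]{Vil09}.
\item If $M$ is proper, any two measures in $\Pp$ are joined by a $p$-optimal
dynamical coupling \cite[Corollary 7.22]{Vil09}.
\end{enumerate}

\begin{defn}[essentially non-branching \cite{RS14,Kel17}]
A set $\sL\subset\Geo$ is \emph{non-branching to the right} if any two of its
members that agree on $[0,t]$ for some $t\in(0,1)$ are equal. It is
\emph{non-branching} if this also holds after reversing time. The space
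$(M,d,\m)$ is \emph{$p$-essentially non-branching} if every $p$-optimal
dynamical coupling between absolutely continuous measures in $\Pp$ gives full
measure to some non-branching set.
\end{defn}

\subsection*{Weights and their geodesics}

We use Kantorovich potentials in the following form.

\begin{defn}[weight]
A \emph{weight} is a continuous function $\psi:Y\to\R$ on a non-empty compact
set $Y\subset M$. A \emph{$\psi$-target} of $x\in M$ is a minimizer of
$d(x,\cdot)^p+\psi$ on $Y$. A geodesic $\gamma$ is a \emph{$\psi$-geodesic}
if $\gamma_1$ is a $\psi$-target of $\gamma_0$. For $A\subset M$ and
$t\in(0,1)$ put
\[
A_{t,\psi}=\{\gamma_t\,|\,\gamma\text{ is a $\psi$-geodesic, }\gamma_0\in A\},
\qquad\psi_t=(1-t)^{p-1}\psi .
\]
If $Y=\{y\}$, we write $A_{t,y}$ for $A_{t,\psi}$.
\end{defn}

At least one $\psi$-geodesic starts at each point of $M$, and the
$\psi$-geodesics form a closed subset of $\Geo$. In particular, $A_{t,\psi}$
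is compact if $M$ is proper and $A$ is compact.

The next two lemmas are classical. They are the Rockafellar--R\"uschendorf
construction \cite{Rue96} and the dynamic programming principle for the
Hopf--Lax formula (compare \cite[Chapter 7]{Vil09}).

\begin{lem}\label{lem:weight}
For every non-empty compact $c_p$-cyclically monotone set $\Gamma$ there is a
weight $\psi$, defined on the second projection $Y$ of $\Gamma$, such that
$\hat\Gamma$ consists of $\psi$-geodesics.
\end{lem}

\begin{proof}
Fix $(x_0,y_0)\in\Gamma$. For $y\in Y$ let
\[
\psi(y)=\sup\sum_{i=0}^n\big(d(x_i,y_i)^p-d(x_i,y_{i+1})^p\big),
\]
where $n\ge0$, $(x_1,y_1),\dots,(x_n,y_n)\in\Gamma$ and $y_{n+1}=y$. This is
a supremum of uniformly Lipschitz functions on $Y$, and $\psi(y_0)=0$ by
cyclical monotonicity. So $\psi$ is finite and continuous. Appending a pair
$(x,y)\in\Gamma$ to the chains gives
$\psi(y')\ge\psi(y)+d(x,y)^p-d(x,y')^p$ for all $y'\in Y$. Thus $y$ is a
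$\psi$-target of $x$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\psi$ be a weight and $t\in(0,1)$. There is a continuous function
$w_t:M\to\R$ such that every $\psi$-geodesic $\gamma$ has these properties:
\begin{enumerate}[label=(\alph*)]
\item $\gamma_1$ is a $\psi_t$-target of $\gamma_t$;
\item if $\eta$ is a $\psi_t$-geodesic starting at $\gamma_t$, then
$\gamma|_{[0,t]}$ followed by $\eta$, run on $[t,1]$, is a $\psi$-geodesic;
\item $\gamma_t$ minimizes $d(\gamma_0,\cdot)^p+w_t$ on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M\times Y$ consider
\[
\Phi(z,y)=t^{1-p}d(\gamma_0,z)^p+(1-t)^{1-p}d(z,y)^p+\psi(y).
\]
By \eqref{eq:convex}, a pair $(z,y)$ minimizes $\Phi$ if and only if $y$ is a
$\psi$-target of $\gamma_0$ and $z$ is a $t$-midpoint of $(\gamma_0,y)$. So
$(\gamma_t,\gamma_1)$ is a minimizer. Fixing $z=\gamma_t$ gives (a).
Minimizing over $y$ first gives (c), with
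\[
w_t(z)=t^{p-1}\min_{y\in Y}\big((1-t)^{1-p}d(z,y)^p+\psi(y)\big).
\]
In (b), both $\gamma_1$ and $\eta_1$ minimize $\Phi(\gamma_t,\cdot)$, so
$(\gamma_t,\eta_1)$ minimizes $\Phi$ too. Hence $\eta_1$ is a $\psi$-target
of $\gamma_0$, and $\gamma_t$ is a $t$-midpoint of $(\gamma_0,\eta_1)$.
\end{proof}

\section{Spaces with transport maps}

We begin with the easy implication, which does not use non-degeneracy.

\begin{prop}\label{prop:converse}
If statement (ii) of the introduction holds, then $(M,d,\m)$ is
$p$-essentially non-branching.
\end{prop}

\begin{proof}
Let $\sigma$ be a $p$-optimal dynamical coupling between
$\mu_0,\mu_1\ll\m$. Put $\mu_r=(e_r)_*\sigma$ and $\ell=W_p(\mu_0,\mu_1)$.
For $r\in(0,1)$ the couplings $(e_0,e_r)_*\sigma$ and $(e_r,e_1)_*\sigma$
have costs $(r\ell)^p$ and $((1-r)\ell)^p$, so both are optimal by the
triangle inequality for $W_p$. Hence $(\restr_{0,r})_*\sigma$ is the
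dynamical coupling that (ii) assigns to $(\mu_0,\mu_r)$, and there is a Borel
map $T_r$ with $\gamma_r=T_r(\gamma_0)$ for $\sigma$-almost every $\gamma$.

Letting $r$ run through the rationals, we find a set of full $\sigma$-measure
on which $e_0$ is injective. Reversing time gives one on which $e_1$ is
injective. The intersection of the two sets is non-branching.
\end{proof}

\section{Volume of interpolations for non-degenerate measures}

No assumption on branching is made in this section.

\begin{defn}[qualitatively non-degenerate \cite{CH15,Kel17}]\label{def:qnd}
We call $\m$ \emph{qualitatively non-degenerate} if for each $R>0$ there is
$f_R:(0,1)\to(0,\infty)$ with $\limsup_{t\to0}f_R(t)>\frac12$ such that
\[
\m(A_{t,y})\ge f_R(t)\,\m(A)
\]
for all Borel sets $A\subset B_R$, all $y\in B_R$ and all $t\in(0,1)$.
\end{defn}

Every ball lies in some $B_R$, so the choice of $o$ does not matter. The
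following is also noted in \cite[Proposition 5.3]{Kel17}.

\begin{lem}\label{lem:proper}
If $\m$ is qualitatively non-degenerate, then $M$ is proper.
\end{lem}

\begin{proof}
Take $R$ so large that $\m(B_R)>0$. Let $0<\epsilon<2R$ and
$t=1-\epsilon/(2R)$. For $y\in B_R$ the open $\epsilon$-ball around $y$
contains $(B_R)_{t,y}$, so its measure is at least $f_R(t)\m(B_R)$. Since
$\m(B_{3R})<\infty$, every $2\epsilon$-separated subset of $B_R$ is finite.
Thus $B_R$ is totally bounded, and its closure is compact.
\end{proof}

\begin{prop}\label{prop:volume}
Let $\m$ be qualitatively non-degenerate, let $A,Y\subset B_R$ be compact,
and let $\psi$ be a weight on $Y$. Then for all $t\in(0,1)$
\[
\m(A_{t,\psi})\ge f_R(t)\,\m(A).
\]
\end{prop}

\begin{rem*}
For non-branching spaces this is essentially
\cite[Proposition 4.3]{CH15}. Kell remarks after \cite[Lemma 5.7]{Kel17} that
the hypothesis on branching can be replaced by the assumption that all sets
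$\{d(\cdot,y)=d(\cdot,y')\}$, $y\ne y'$, are null. Perturbing the weight
makes both assumptions unnecessary.
\end{rem*}

\begin{proof}
Fix $t$, and for $n\ge1$ let $Y_n$ be a finite $\frac1n$-dense subset of $Y$.
For distinct $y,y'\in Y_n$ the function $d(\cdot,y)^p-d(\cdot,y')^p$ has at
most countably many level sets of positive measure, as $\m$ is
$\sigma$-finite. So there is a weight $\psi^n$ on $Y_n$ with
$|\psi^n-\psi|\le\frac1n$ such that all the sets
\[
\{z\in M\,|\,d(z,y)^p-d(z,y')^p=\psi^n_t(y')-\psi^n_t(y)\},\qquad y\ne y',
\]
are null. Indeed, if the values of $\psi^n$ are chosen one after another,
each has to avoid only countably many numbers. With this choice, almost every
point has just one $\psi^n_t$-target.

For $y\in Y_n$ let $A^y$ be the compact set of points of $A$ which have $y$
as a $\psi^n$-target. These sets cover $A$. By Lemma \ref{lem:glue}(a), every
point of $(A^y)_{t,y}$ has $y$ as a $\psi^n_t$-target. Hence the sets
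$(A^y)_{t,y}$ are disjoint up to null sets, and
\[
\m(A_{t,\psi^n})=\sum_{y\in Y_n}\m\big((A^y)_{t,y}\big)
\ge f_R(t)\sum_{y\in Y_n}\m(A^y)\ge f_R(t)\,\m(A).
\]

Now let $z\in A_{t,\psi^n}$ for infinitely many $n$. For these $n$ it is a
$t$-midpoint of a pair $(x_n,y_n)$, where $x_n\in A$ and $y_n$ is a
$\psi^n$-target of $x_n$. Along a subsequence
$(x_n,y_n)\to(x,y)\in A\times Y$, and $z$ is a $t$-midpoint of $(x,y)$. Given
$y'\in Y$, choose $y_n'\in Y_n$ with $y_n'\to y'$ and pass to the limit in
\[
d(x_n,y_n)^p+\psi^n(y_n)\le d(x_n,y_n')^p+\psi^n(y_n').
\]
This shows that $y$ is a $\psi$-target of $x$, so $z\in A_{t,\psi}$. All the
sets $A_{t,\psi^n}$ lie in $B_{3R}$, which has finite measure. Therefore
\[
\m(A_{t,\psi})\ge\m\Big(\bigcap_k\bigcup_{n\ge k}A_{t,\psi^n}\Big)
\ge\limsup_{n\to\infty}\m(A_{t,\psi^n})\ge f_R(t)\,\m(A).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:avoid}
Let $\m$ be qualitatively non-degenerate, $\psi$ a weight, $N$ a null set and
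$t\in(0,1)$. Then almost every point is the starting point of a
$\psi$-geodesic $\gamma$ with $\gamma_t\notin N$.
\end{cor}

\begin{proof}
Enlarge $N$ to a null $G_\delta$-set. Since $M$ is proper, the
$\psi$-geodesics with $\gamma_t\notin N$ then form a $\sigma$-compact set, so
the set $E$ of their starting points is Borel. Every compact
$A\subset M\setminus E$ satisfies $A_{t,\psi}\subset N$, and is therefore
null by Proposition \ref{prop:volume}. By inner regularity, $M\setminus E$ is
null.
\end{proof}

\section{Existence of transport maps}

\subsection*{Non-branching outside a null set}

Essential non-branching enters the proof only through the next proposition.

\begin{prop}\label{prop:nullset}
Let $(M,d,\m)$ be proper and $p$-essentially non-branching, and let $\Gamma$
be closed and $c_p$-cyclically monotone. Then there is a null set $N$ such
that
\[
\{\gamma\in\hat\Gamma\,|\,\gamma_0\notin N,\ \gamma_1\notin N\}
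\]
is non-branching to the right.
\end{prop}

\begin{proof}
For $k\ge2$ let $F_k$ be the set of pairs
$(\gamma,\eta)\in\hat\Gamma\times\hat\Gamma$ of geodesics in the closure of
$B_k$ such that
\[
\gamma=\eta\ \text{ on }[0,\tfrac1k],\qquad
\max_td(\gamma_t,\eta_t)\ge\tfrac1k .
\]
This set is compact. Apply Lemma \ref{lem:dichotomy} to the three maps that
send $(\gamma,\eta)$ to $\gamma_0=\eta_0$, to $\gamma_1$ and to $\eta_1$.

Suppose that alternative (b) holds, and let $\sigma$ be the average of the
two marginals of $P$ on $\Geo$. The coupling $(e_0,e_1)_*\sigma$ has bounded
support contained in $\Gamma$, so it is $p$-optimal by (F2). Its marginals
are absolutely continuous. Hence $\sigma(\sL)=1$ for a non-branching set
$\sL$, and so $P$ is concentrated on $\sL\times\sL$. This is impossible,
because $\sL\times\sL$ does not meet $F_k$.

Thus there is a null set $N_k$ which contains one of
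$\gamma_0,\gamma_1,\eta_1$ for every $(\gamma,\eta)\in F_k$. Two distinct
geodesics in $\hat\Gamma$ that agree on an initial interval form a pair in
some $F_k$. So $N=\bigcup_kN_k$ has the required property.
\end{proof}

\subsection*{Uniqueness of targets and geodesics}

For the rest of this section, $\m$ is qualitatively non-degenerate and
$(M,d,\m)$ is $p$-essentially non-branching. By Lemma \ref{lem:proper}, $M$
is proper.

\begin{prop}\label{prop:target}
For every weight $\psi:Y\to\R$, almost every point has exactly one
$\psi$-target.
\end{prop}

\begin{proof}
Let $Y^1,Y^2\subset Y$ be disjoint, non-empty and compact, and take $R$ with
$Y\subset B_R$. Let $D$ be the relatively closed set of points of $B_R$ which
have a $\psi$-target in $Y^1$ and another one in $Y^2$. It suffices to prove
$\m(D)=0$, since countably many such pairs $(Y^1,Y^2)$ separate the points of
$Y$. Put $\psi^i=\psi|_{Y^i}$. Directly from the definition:
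\begin{enumerate}[label=$(*)$]
\item If a point has a $\psi$-target in $Y^i$, then all its $\psi^i$-targets
are $\psi$-targets. The same holds for $\psi_t$ and $\psi^i_t$.
\end{enumerate}

Choose $s\in(0,1)$ with $4R(1-s)<\dist(Y^1,Y^2)$. Then a geodesic from $B_R$
to $Y^1$ and a geodesic from $B_R$ to $Y^2$ cannot meet at time $s$. With
$w_s$ from Lemma \ref{lem:glue}, let
\[
\Gamma=\{(x,z)\,|\,z\text{ minimizes }d(x,\cdot)^p+w_s\text{ on }M\}.
\]
This set is closed. It is $c_p$-cyclically monotone, because the terms $w_s$
cancel when the minimality inequalities are summed along a cycle. By
Lemma \ref{lem:glue}(c), $\restr_{0,s}\gamma\in\hat\Gamma$ for every
$\psi$-geodesic $\gamma$. Let $N$ be the null set that
Proposition \ref{prop:nullset} assigns to $\Gamma$.

Let $A\subset D\setminus N$ be compact. We claim that
\begin{equation}\label{eq:disjoint}
\m(A_{t,\psi^1}\cap A_{t,\psi^2})=0\qquad\text{for all }t\in(0,s).
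\end{equation}
Suppose this fails for some $t$, and put $\tau=(s-t)/(1-t)$. By
Corollary \ref{cor:avoid} there is a point $z$ in the intersection at which,
for $i=1,2$, a $\psi^i_t$-geodesic $\eta^i$ with $\eta^i_\tau\notin N$
starts. Write $z=\gamma^1_t=\gamma^2_t$, where $\gamma^i$ is a
$\psi^i$-geodesic starting in $A$.

Since $A\subset D$, both $\gamma^i$ are $\psi$-geodesics by $(*)$. By
Lemma \ref{lem:glue}(a), the point $\gamma^i_1\in Y^i$ is a $\psi_t$-target
of $z$. So both $\eta^i$ are $\psi_t$-geodesics, again by $(*)$. By
Lemma \ref{lem:glue}(b), $\gamma^1|_{[0,t]}$ followed by $\eta^i$ is a
$\psi$-geodesic $\xi^i$, and it ends in $Y^i$. The geodesics $\xi^1$ and
$\xi^2$ agree on $[0,t]$, differ at time $s$, and satisfy
\[
\xi^i_0=\gamma^1_0\notin N,\qquad\xi^i_s=\eta^i_\tau\notin N .
\]
Thus $\restr_{0,s}\xi^1$ and $\restr_{0,s}\xi^2$ contradict the choice of
$N$. This proves \eqref{eq:disjoint}.

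Both sets in \eqref{eq:disjoint} lie in $U_{2Rt}(A)$. With
Proposition \ref{prop:volume} we get
\[
2f_R(t)\,\m(A)\le\m(A_{t,\psi^1})+\m(A_{t,\psi^2})\le\m(U_{2Rt}(A))
\qquad\text{for all }t\in(0,s).
\]
As $t\to0$, the right-hand side tends to $\m(A)$ by \eqref{eq:nbhd}, while
$\limsup2f_R(t)>1$. Hence $\m(A)=0$, and $\m(D)=0$ by inner regularity.
\end{proof}

As in \cite[Theorem 5.2]{CM17} and \cite[Lemma 3.4]{Kel17}, we pass from
endpoints to geodesics by looking at rational times.

\begin{cor}\label{cor:unique}
For every weight $\psi$, exactly one $\psi$-geodesic starts at almost every
point.
\end{cor}

\begin{proof}
Let $A$ be a closed ball and let $r\in(0,1)$ be rational. The restriction of
$w_r$ to the compact set $A_{r,\psi}$ is a weight. If $\gamma$ is a
$\psi$-geodesic starting in $A$, then $\gamma_r$ is a target of $\gamma_0$
for this weight, by Lemma \ref{lem:glue}(c). So by
Proposition \ref{prop:target}, for almost every $x\in A$ all $\psi$-geodesics
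from $x$ agree at time $r$. Now let $r$ run through the rationals and $A$
through countably many balls covering $M$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\m$ be qualitatively non-degenerate and $(M,d,\m)$ be $p$-essentially
non-branching. Then any $\mu_0,\mu_1\in\Pp$ with $\mu_0\ll\m$ are joined by
exactly one $p$-optimal dynamical coupling $\sigma$. The coupling
$(e_0,e_1)_*\sigma$ is induced by a map, and $(e_t)_*\sigma\ll\m$ for all
$t\in[0,1)$.
\end{thm}

\begin{proof}
Existence is (F3). Let $\sigma$ and $\sigma'$ be $p$-optimal dynamical
couplings between $\mu_0$ and $\mu_1$. Their average is $p$-optimal too, so
by (F2) the support $\Gamma$ of $(e_0,e_1)_*\frac12(\sigma+\sigma')$ is
$c_p$-cyclically monotone. Write $\Gamma$ as an increasing union of non-empty
compact sets, and let $\psi^1,\psi^2,\dots$ be the weights that
Lemma \ref{lem:weight} gives for these sets. Each element of $\hat\Gamma$ is
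a $\psi^k$-geodesic for all large $k$.

By Corollary \ref{cor:unique} there is a Borel set $\Omega$ with null
complement such that, for every $k$, exactly one $\psi^k$-geodesic starts at
each point of $\Omega$. Hence $e_0$ is injective on
$\sL=\hat\Gamma\cap e_0^{-1}(\Omega)$. Its inverse $G:e_0(\sL)\to\sL$ is a
Borel map on a Borel set. Indeed, for closed $C\subset\Geo$ we have
$G^{-1}(C)=\Omega\cap e_0(C\cap\hat\Gamma)$, and $e_0(C\cap\hat\Gamma)$ is
$\sigma$-compact. Since $\mu_0\ll\m$, both $\sigma$ and $\sigma'$ are
concentrated on $\sL$. Therefore
\[
\sigma=G_*\mu_0=\sigma',
\]
and $(e_0,e_1)_*\sigma$ is induced by $e_1\circ G$.

Finally, let $t\in(0,1)$ and let $N$ be a null Borel set. By
Corollary \ref{cor:avoid}, for almost every $x\in\Omega$ and all $k$, the
only $\psi^k$-geodesic from $x$ lies outside $N$ at time $t$. So
$G(x)_t\notin N$ for $\mu_0$-almost every $x$, which means
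$(e_t)_*\sigma(N)=0$.
\end{proof}

\begin{rem*}
The map $G$ can be constructed in the same way from the support of any
$p$-optimal coupling $\pi$ of $\mu_0\ll\m$ and $\mu_1$. Every pair in the
support is joined by a geodesic, so $\pi$ is induced by $e_1\circ G$. This is
the \emph{good transport behavior} of \cite[Theorem 5.8]{Kel17}.
\end{rem*}

\section{Measure rigidity}

The argument in this section is the self-intersection argument of
Cavalletti--Huesmann \cite{CH14}, used as in \cite[Theorem 6.5]{Kel17}.
Proposition \ref{prop:volume} takes the place of the density bounds needed
there.

\begin{thm}\label{thm:rigidity}
Let $\m_1$ and $\m_2$ be non-zero measures on $(M,d)$, finite on bounded
sets, which are both qualitatively non-degenerate and $p$-essentially
non-branching. Then $\m_1\ll\m_2$ and $\m_2\ll\m_1$.
\end{thm}

\begin{proof}
By symmetry and inner regularity, it suffices to rule out a compact set $A$
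with $\m_1(A)>0=\m_2(A)$. Choose a compact set $K$ with $\m_2(K)>0$ and a
radius $R$ with $A\cup K\subset B_R$. Let $\sigma$ be a $p$-optimal dynamical
coupling from $\m_1|_A/\m_1(A)$ to $\m_2|_K/\m_2(K)$. Let $\psi$ be the
weight that Lemma \ref{lem:weight} gives for the support of
$(e_0,e_1)_*\sigma$.

Fix $t\in(0,1)$. Theorem \ref{thm:main}, applied to $\m_2$ with time
reversed, gives $(e_t)_*\sigma(A)=0$. Together with
Corollary \ref{cor:unique} for $\m_1$, this shows that $\sigma$-almost every
$\gamma$ satisfies $\gamma_0\in A$ and $\gamma_t\notin A$, and is the only
$\psi$-geodesic from $\gamma_0$. Take a compact set $\sL$ of such geodesics
with $\sigma(\sL)\ge\frac12$, and put $A'=e_0(\sL)$. Then
$\m_1(A')\ge\frac12\m_1(A)$ and
$A'_{t,\psi}=e_t(\sL)\subset U_{2Rt}(A)\setminus A$. By
Proposition \ref{prop:volume} for $\m_1$,
\[
\tfrac12f_R(t)\,\m_1(A)\le\m_1(U_{2Rt}(A)\setminus A).
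\]
By \eqref{eq:nbhd} this forces $f_R(t)\to0$ as $t\to0$, a contradiction.
\end{proof}

\end{document}
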